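\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\dom}{\mathscr O}
\newcommand{\XT}{\mathscr X_T}
\newcommand{\Lin}{\mathscr L}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of large deviations for the stochastic LLG equation]
{A short proof of the large deviations principle for the stochastic
Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
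We consider the Landau-Lifshitz-Gilbert equation on a bounded interval, perturbed
by a small finite dimensional noise. Brze\'zniak, Goldys and Jegaraj proved that,
for initial data and noise coefficients in $H^1$, its solutions satisfy the large
deviations principle in $C([0,T];H^1)\cap L^2(0,T;H^2)$. We derive this theorem,
with the same assumptions and in the same topology, from the Schilder theorem and
one energy estimate. The argument needs no variational representation, change of
measure, time discretisation or a priori bound for the random solution. The weak
to strong continuity of the deterministic solution map, a main step of the
original proof, is obtained as a corollary. We also give a short construction of
the solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

The magnetisation of a thin ferromagnetic wire is modelled by a map $u$ from a
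bounded interval $\dom$ to the unit sphere $\mathbb S^2\subset\R^3$. Its energy is
\[
\mathscr E(u)=\frac12\int_\dom|\D u|^2\,dx+\frac\beta2\int_\dom u\cdot f(u)\,dx,
\qquad f(y)=(y\cdot f_2)f_2+(y\cdot f_3)f_3,
\]
where the number $\beta$ and the vectors $f_2,f_3\in\R^3$ describe the anisotropy.
A magnetic field $z$ acts on a spin $y$ through the torque
\[
g(y)z=y\times z-\alpha\,y\times(y\times z),
\]
where $\alpha>0$ is the damping constant. Adding a thermal noise to the effective
field $-\nabla\mathscr E(u)=\Delta u-\beta f(u)$ leads to the stochastic
Landau-Lifshitz-Gilbert (LLG) equation
\begin{equation}\label{sllg}
\left\{\begin{aligned}
&dM=g(M)\bigl(\Delta M-\beta f(M)\bigr)\,dt
   +\sqrt\eps\sum_{i=1}^3g(M)e_i\circ dW_i,\\
&\D M|_{\partial\dom}=0,\qquad M(0)=M_0 .
\end{aligned}\right.
\end{equation}
Here $W$ is a Wiener process in $\R^3$, the functions $e_1,e_2,e_3$ and $M_0$
belong to $H^1(\dom;\R^3)$, and $|M_0(x)|=1$ for all $x$. These data and a time
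$T>0$ are fixed throughout.

\medskip
Kohn, Reznikoff and Vanden-Eijnden \cite{KRV} used large deviations to study the
thermal switching of a magnetisation that is constant in space. For equation
\eqref{sllg} the Large Deviations Principle (LDP) is the main theorem of
Brze\'zniak, Goldys and Jegaraj \cite[Theorem 6.1]{BGJ}. Their proof follows the
weak convergence method of Budhiraja and Dupuis \cite{BD}. The Yamada-Watanabe and
Girsanov theorems are used to set up equations with random controls, and then two
convergence results are proved: weak to strong continuity for the deterministic
controlled equation, and convergence of the controlled random solutions, first in
$L^2$ and then in $H^1$. The same method underlies the general theorems on
quasilinear equations of Theewis and Veraar \cite{TV} and of Theewis \cite{Th}. It
is also used by Brze\'zniak, Gu and Li \cite{BGL} for a uniform LDP in
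$C([0,T];L^2)$ with trace class noise. A different proof, based on rough paths, is
due to Gussetti and Hocquet \cite{GH}; it concerns the equation on the torus with
no noise in the damping term.

\medskip
We return to the older scheme of Azencott \cite{Az}, see also \cite{Pr} and, for
stochastic PDEs, \cite{CM,Ga,Fa}. One shows that, up to a negligible probability,
the solution $M$ is close to the solution $y$ driven by a Cameron-Martin path
$\gamma$ whenever $\sqrt\eps W$ is close to $\gamma$. This is usually done with
the Girsanov theorem and a partition of the time interval, and the continuity of
the map $\gamma\mapsto y$ is proved separately. Two observations remove all three
steps. The first is that one should estimate
\begin{equation}\label{corrector}
w=M-y-\phi\,(\sqrt\eps W-\gamma),
\end{equation}
where $\phi$ is a smooth deterministic approximation of the noise coefficient
along $y$. All forcing terms in the equation for $w$ are small, so the energy
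identity for $w$ gives the required bound directly, in the strong norm. The second
is that this probabilistic bound already implies the continuity of
$\gamma\mapsto y$ on sets of bounded action.

The tools themselves are not new. Formula \eqref{corrector} adapts the familiar
subtraction of an additive noise, and a smoothing of the noise coefficient appears
in \cite[Lemma 6.3]{BGJ}. Estimating the power $1/\eps$ of a regularised distance
is classical, see \cite[Lemma 5.6.18]{DZ}. We write the drift in the quasilinear
form used in \cite{AV,TV}, and the exponential weight in the uniqueness proof
comes from \cite{Sch}.

\medskip
The paper is organised as follows. Section \ref{sec-prelim} contains a coercivity
inequality and an exponential form of the Gronwall Lemma. In Section
\ref{sec-exist} we construct the solutions from a textbook existence theorem, which
is stated in the Appendix. That section serves only to show that the objects in the
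LDP are well defined. The LDP is Theorem \ref{thm-LDP}, and it is proved in Section
\ref{sec-LDP}. The only result on large deviations that we quote is the Schilder
theorem, and no result of \cite{BGJ} is used.

\subsection{Notations}
We write $\LL^2=L^2(\dom;\R^3)$ and $\HH^k=H^k(\dom;\R^3)$. The derivative in $x$
is $\D$, and $\Delta=\D^2$. The Euclidean norm is $|\cdot|$, and the supremum norm
on $\dom$ is $\|\cdot\|_\infty$. The domain of the Neumann Laplacian,
\[
D(A)=\{v\in\HH^2:\ \D v=0\text{ on }\partial\dom\},
\]
is dense in $\HH^1$, and $\Lambda v=v-\Delta v$ maps it bijectively onto $\LL^2$.
The norms in $\LL^2$, $\HH^1$ and $D(A)$ are
\[
\|v\|_0,\qquad \|v\|_1=\bigl(\|v\|_0^2+\|\D v\|_0^2\bigr)^{1/2},\qquad
\|v\|_2=\|\Lambda v\|_0 ,
\]
so that $\|v\|_0\le\|v\|_1\le\|v\|_2$. The inner products are $(\cdot,\cdot)_j$.
For a linear map from $\R^3$ to one of these spaces, $\|\cdot\|_j$ is the
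Hilbert-Schmidt norm. We put
\[
\langle z,v\rangle=(z,\Lambda v)_0,\qquad z\in\LL^2,\ v\in D(A).
\]
If $z\in\HH^1$ then $\langle z,v\rangle=(z,v)_1$. Thus
$D(A)\subset\HH^1\subset\LL^2$ is a Gelfand triple. The space of trajectories is
\[
\XT=C([0,T];\HH^1)\cap L^2(0,T;D(A)),\qquad
\|u\|_{\XT}=\sup_{t\le T}\|u(t)\|_1+\Bigl(\int_0^T\|u(t)\|_2^2\,dt\Bigr)^{1/2}.
\]
The process $W$ is a Wiener process on an arbitrary filtered probability space
satisfying the usual conditions. Constants denoted by $C$ may depend on the fixed
data and need not be the same at each occurrence.

\section{Preliminaries}\label{sec-prelim}

For all $y,z\in\R^3$,
\begin{equation}\label{g-identities}
y\cdot g(y)z=0,\qquad g(y)y=0,\qquad z\cdot g(y)z=\alpha|y\times z|^2 .
\end{equation}
For $u\in\HH^1$, the noise coefficient and the It\^o correction in \eqref{sllg} are
\[
\sigma_i(u)=g(u)e_i,\qquad \sigma(u)\xi=\sum_{i=1}^3\xi_i\sigma_i(u)\quad(\xi\in\R^3),
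\qquad c(u)=\frac12\sum_{i=1}^3\sigma_i'(u)\sigma_i(u).
\]
At every point of $\dom$, and whether or not $|u|=1$, we have
\begin{equation}\label{tangent}
u\cdot\sigma_i(u)=0,\qquad 2u\cdot c(u)+\sum_{i=1}^3|\sigma_i(u)|^2=0 .
\end{equation}
The second identity follows by differentiating the first in the direction
$\sigma_i(u)$ and summing over $i$.

If $u\in D(A)$ and $|u|\equiv1$, then $u\cdot\Delta u=-|\D u|^2$, and hence
\begin{equation}\label{harmonic}
-u\times(u\times\Delta u)=\Delta u+|\D u|^2u .
\end{equation}
For such $u$ the drift in \eqref{sllg} is therefore
\begin{equation}\label{drift}
g(u)\bigl(\Delta u-\beta f(u)\bigr)=L(u)u,
\end{equation}
where, for arbitrary $u\in\HH^1$, the linear operator $L(u):D(A)\to\LL^2$ is given by
\[
L(u)v=\alpha\Delta v+u\times\Delta v+\alpha(\D u\cdot\D v)u-\beta g(u)f(v).
\]

\begin{lemma}\label{lem-L}
\textup{(i)} The maps $L:\HH^1\to\Lin(D(A),\LL^2)$,
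$\sigma:\HH^1\to\Lin(\R^3,\HH^1)$ and $c:\HH^1\to\HH^1$ are bounded and Lipschitz
on balls.

\textup{(ii)} For every $n>0$ there is $C_n$ such that, if $\|u\|_1\le n$,
$w\in D(A)$ and $r\in\LL^2$, then
\begin{equation}\label{coercive}
2\langle L(u)w+r,w\rangle\le-\alpha\|w\|_2^2+C_n\bigl(\|w\|_1^2+\|r\|_0^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In one dimension $\|v\|_\infty^2\le C\|v\|_0\|v\|_1$. Hence $H^1(\dom)$ is an
algebra, and $\|\D w\|_\infty^2\le C\|w\|_1\|w\|_2$ for $w\in D(A)$. It follows
that the maps in (i) are continuous polynomials, which proves (i). Next,
\[
L(u)w=-\alpha\Lambda w-u\times\Lambda w+z,\qquad
z=\alpha w+u\times w+\alpha(\D u\cdot\D w)u-\beta g(u)f(w),
\]
and $\|z\|_0\le C_n\|w\|_1^{1/2}\|w\|_2^{1/2}$. Since $u\times\Lambda w$ is
orthogonal to $\Lambda w$, the left hand side of \eqref{coercive} is at most
\[
-2\alpha\|w\|_2^2+C_n\|w\|_1^{1/2}\|w\|_2^{3/2}+2\|r\|_0\|w\|_2 .
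\]
The Young inequality gives (ii).
\end{proof}

We will use the standard energy identity, see \cite{Pa}. Let $w$ be an adapted
process with paths in $\XT$ such that $dw=a\,dt+b\,dW$ in $\LL^2$, where $a$ and
$b$ are progressively measurable and $\int_0^T(\|a\|_0^2+\|b\|_1^2)\,dt<\infty$
a.s. Then
\begin{equation}\label{ito}
d\|w\|_1^2=\bigl(2\langle a,w\rangle+\|b\|_1^2\bigr)\,dt+2(w,b\,dW)_1 .
\end{equation}
To verify it, apply the scalar It\^o formula to the squared coordinates of $w$ in an
eigenbasis of $\Lambda$, multiply by the eigenvalues and sum.

\begin{lemma}\label{lem-gronwall}
Let $\eps\ge0$, $K>0$, and let $k\ge0$ be a function with $\int_0^Tk\,dt\le K$. Let
$\tau\le T$ be a stopping time and let $Q$ be a strictly positive It\^o process,
with $Q(0)$ deterministic, such that on $[0,\tau]$
\[
dQ=a\,dt+\sqrt\eps\,b\cdot dW,\qquad a\le kQ,\qquad |b|\le KQ .
\]
Then for all $p,\lambda>0$
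\[
\PP\Bigl(\sup_{t\le\tau}Q(t)\ge\lambda\Bigr)
\le\Bigl(\frac{Q(0)}{\lambda}\,e^{K+\eps pK^2T/2}\Bigr)^p .
\]
\end{lemma}

\begin{proof}
The martingale $N(t)=\sqrt\eps\int_0^{t\wedge\tau}Q^{-1}b\cdot dW$ has quadratic
variation $[N]\le\eps K^2T$. By the It\^o formula, $\log Q\le\log Q(0)+K+N$ on
$[0,\tau]$. Therefore, on this interval,
\[
Q^p\le\bigl(Q(0)\,e^{K+\eps pK^2T/2}\bigr)^p\exp\bigl(pN-\tfrac12p^2[N]\bigr).
\]
The last factor is a positive martingale starting from $1$, and the Doob maximal
inequality completes the proof.
\end{proof}

\section{The existence and the pathwise uniqueness of solutions}\label{sec-exist}

Let $\eps\in[0,1]$ and let $h\in L^2(0,T;\R^3)$ be deterministic. Consider the
equation
\begin{equation}\label{eqn-main}
dM=\bigl[L(M)M+\eps c(M)+\sigma(M)h\bigr]dt+\sqrt\eps\,\sigma(M)\,dW,\qquad M(0)=M_0 .
\end{equation}
A \emph{solution} is an adapted process with paths in $\XT$ such that, almost
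surely, $|M|\equiv1$ and the integrated form of \eqref{eqn-main} holds in $\LL^2$.
By \eqref{drift}, for $h=0$ this is the It\^o form of \eqref{sllg}. For $\eps=0$ it
is the deterministic LLG equation with the applied field $\sum_ih_ie_i$.

\begin{theorem}\label{thm-exist}
Equation \eqref{eqn-main} has a solution, and the solution is pathwise unique.
\end{theorem}

\begin{proof}
\emph{Step 1. A truncated equation.}
Fix an integer $n>\|M_0\|_1$ and let $\pi$ be the nearest point projection of
$\HH^1$ onto the ball $\{\|u\|_1\le n\}$. It is $1$-Lipschitz. Put
\[
a(t,u)=L(\pi u)u+\eps c(\pi u)+\sigma(\pi u)h(t),\qquad b(u)=\sqrt\eps\,\sigma(\pi u).
\]
We check the assumptions of Theorem \ref{thm-LR} with $\kappa=C_n(1+|h|^2)$.
Conditions (H1) and (H4) follow from Lemma \ref{lem-L}(i), and (H3) follows from
\eqref{coercive}. By Lemma \ref{lem-L}(i) again,
\[
a(t,u)-a(t,v)=L(\pi u)(u-v)+r,\qquad
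\|r\|_0\le C_n\bigl(1+|h(t)|+\|v\|_2\bigr)\|u-v\|_1 .
\]
Hence \eqref{coercive} gives (H2):
\begin{equation}\label{monotone}
2\langle a(t,u)-a(t,v),u-v\rangle+\|b(u)-b(v)\|_1^2
\le C_n\bigl(1+|h(t)|^2+\|v\|_2^2\bigr)\|u-v\|_1^2 .
\end{equation}
Thus there is an adapted process $u_n$ with paths in $\XT$ that satisfies
\begin{equation}\label{truncated}
du=a(t,u)\,dt+b(u)\,dW,\qquad u(0)=M_0 .
\end{equation}
Any other such process $v$ that satisfies \eqref{truncated} up to a stopping time
coincides with $u_n$ up to that time. Indeed, by \eqref{ito} and \eqref{monotone}
the stopped process
\[
\exp\Bigl(-C_n\int_0^t\bigl(1+|h|^2+\|v\|_2^2\bigr)ds\Bigr)\|u_n(t)-v(t)\|_1^2
\]
is a nonnegative local supermartingale starting from $0$. Let
\[
\tau_n=\inf\{t:\ \|u_n(t)\|_1\ge n\}\wedge T .
\]
In the next two steps we write $u=u_n$ and work on $[0,\tau_n]$, where $\pi u=u$.

\smallskip
\emph{Step 2. The constraint.}
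Let $q=|u|^2-1$. Apply the It\^o formula in $\LL^2$ to the quadratic forms
$\int_\dom\psi|u|^2dx$, with $\psi$ in a countable dense subset of
$C(\overline\dom)$. By \eqref{tangent} all terms containing $\sigma$ or $c$ cancel.
So, almost surely, $q$ is absolutely continuous with values in $L^2(\dom)$ and
\[
\partial_tq=2u\cdot L(u)u=2\alpha\,u\cdot\Delta u+2\alpha|\D u|^2|u|^2
=\alpha\Delta q+2\alpha|\D u|^2q .
\]
Since $\D q=0$ on $\partial\dom$, we obtain
$\frac d{dt}\|q\|_0^2\le4\alpha\|\D u\|_\infty^2\|q\|_0^2\le C\|u\|_2^2\|q\|_0^2$.
As $q(0)=0$, the Gronwall Lemma shows that $|u|\equiv1$.

\smallskip
\emph{Step 3. The energy.}
By \eqref{g-identities},
\[
\langle g(u)\Delta u,u\rangle=-(g(u)\Lambda u,\Lambda u)_0
=-\alpha\|u\times\Delta u\|_0^2 .
\]
The functions $g(u)f(u)$, $\sigma_i(u)$ and $c(u)$ are polynomials in
$u,e_1,e_2,e_3$. Since $|u|\equiv1$, the chain rule bounds their $\HH^1$ norms by
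$C(1+\|u\|_1)$, with $C$ independent of $n$. In view of \eqref{drift} and
\eqref{ito}, Lemma \ref{lem-gronwall} applies to
\[
Q(t)=1+\|u(t)\|_1^2+2\alpha\int_0^t\|u\times\Delta u\|_0^2\,ds
\]
with $k=C(1+|h|)$ and with $K$ independent of $n$. Hence, uniformly in $n$,
\begin{equation}\label{tail}
\PP\Bigl(\sup_{t\le\tau_n}Q(t)\ge\lambda\Bigr)\le C(p)\lambda^{-p},\qquad p,\lambda>0 .
\end{equation}
Taking $\lambda=n^2$ we see that $\PP(\tau_n<T)\to0$.

\smallskip
\emph{Step 4. Conclusion.}
For $m>n$ the process $u_m$ satisfies \eqref{truncated} until its $\HH^1$ norm
reaches $n$. By Step 1, $u_m=u_n$ on $[0,\tau_n]$ and $\tau_n\le\tau_m$. By Step 3,
almost surely $\tau_n=T$ for all large $n$. So the process equal to $u_n$ on
$[0,\tau_n]$ for each $n$ is a solution. By Step 1 again, every solution equals
$u_n$ on $[0,\tau_n]$.
\end{proof}

\begin{remark}
The solution also satisfies the maximal regularity estimate of
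\cite[Theorem 5.3]{BGJ}, although we will not need it. Indeed, \eqref{harmonic} and
the bound $\|\D M\|_\infty^2\le C\|M\|_1\|M\|_2$ give
\[
\|M\|_2\le2\|M\times\Delta M\|_0+C\bigl(1+\|M\|_1^3\bigr).
\]
By \eqref{tail}, all moments of $\|M\|_{\XT}$ are finite. The same is true of
$\int_0^T\int_\dom|\D M|^4\,dx\,dt$, because $|\D M|^2\le|\Delta M|$.
\end{remark}

\section{The Large Deviations Principle}\label{sec-LDP}

For $\eps\in(0,1]$ let $M^\eps$ be the solution of \eqref{sllg}, that is, of
\eqref{eqn-main} with $h=0$. The probability space may depend on $\eps$, so
martingale solutions are included. For $h\in L^2(0,T;\R^3)$ let $y_h\in\XT$ be the
solution of \eqref{eqn-main} with $\eps=0$:
\begin{equation}\label{skeleton}
\dot y_h=L(y_h)y_h+\sigma(y_h)h,\qquad y_h(0)=M_0 .
\end{equation}
With the convention $\inf\emptyset=\infty$, define
\[
I(u)=\inf\Bigl\{\frac12\int_0^T|h|^2\,dt:\ h\in L^2(0,T;\R^3),\ y_h=u\Bigr\},
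\qquad u\in\XT .
\]

\begin{theorem}[Brze\'zniak, Goldys and Jegaraj]\label{thm-LDP}
As $\eps\to0$, the laws of $M^\eps$ obey the LDP on $\XT$ with the good rate
function $I$. That is, for every open $O\subset\XT$ and every closed $F\subset\XT$,
\begin{align}
\liminf_{\eps\to0}\eps\log\PP(M^\eps\in O)&\ge-\inf_OI,\label{lower}\\
\limsup_{\eps\to0}\eps\log\PP(M^\eps\in F)&\le-\inf_FI,\label{upper}
\end{align}
and the sets $\{I\le\ell\}$, $0\le\ell<\infty$, are compact in $\XT$.
\end{theorem}

The theorem rests on a single estimate, Lemma \ref{lem-key}. We state it first,
then deduce the theorem, and prove the lemma in the last subsection.

\subsection{Large Deviations Principle according to Schilder and Azencott}

Let $\mathscr C$ be the space of continuous paths $\gamma:[0,T]\to\R^3$ with
$\gamma(0)=0$, equipped with the supremum norm. If $\gamma=\int_0^\cdot h\,ds$ for
some $h\in L^2(0,T;\R^3)$, we put
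\[
S(\gamma)=\frac12\int_0^T|h|^2\,dt,\qquad J(\gamma)=y_h .
\]
For all other $\gamma$ we put $S(\gamma)=\infty$. Thus $I(u)$ is the infimum of $S$
over $J^{-1}(u)$.

\begin{theorem}[Schilder, see {\cite[Theorem 5.2.3]{DZ}}]\label{thm-schilder}
As $\eps\to0$, the laws of $\sqrt\eps W$ obey the LDP on $\mathscr C$ with the rate
function $S$, and the sets $\Gamma_\ell=\{S\le\ell\}$, $0\le\ell<\infty$, are compact.
\end{theorem}

The next lemma is the quasi-continuity property of Azencott for equation
\eqref{sllg}.

\begin{lemma}\label{lem-key}
Let $S(\gamma)<\infty$ and $\delta,R>0$. Then $\gamma$ has an open neighbourhood
$U=U(\gamma,\delta,R)$ in $\mathscr C$ such that, for all sufficiently small $\eps$,
\begin{equation}\label{key}
\PP\bigl(\sqrt\eps W\in U,\ \|M^\eps-J(\gamma)\|_{\XT}>\delta\bigr)\le e^{-R/\eps}.
\end{equation}
\end{lemma}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm-LDP}]
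Steps 1 and 2 are the argument of \cite{Az}.

\smallskip
\emph{Step 1. The lower bound.}
Let $S(\gamma)<R<\infty$, $\delta>0$ and $U=U(\gamma,\delta,R)$. For any open set
$U'\ni\gamma$ and small $\eps$,
\[
\PP\bigl(\sqrt\eps W\in U',\ \|M^\eps-J(\gamma)\|_{\XT}\le\delta\bigr)
\ge\PP(\sqrt\eps W\in U\cap U')-e^{-R/\eps}.
\]
By Theorem \ref{thm-schilder} the last term is negligible, and
\begin{equation}\label{joint}
\liminf_{\eps\to0}\eps\log
\PP\bigl(\sqrt\eps W\in U',\ \|M^\eps-J(\gamma)\|_{\XT}\le\delta\bigr)\ge-S(\gamma).
\end{equation}
Applying this to every $\gamma$ with $J(\gamma)\in O$, and to small $\delta$, we get
\eqref{lower}.

\smallskip
\emph{Step 2. The upper bound.}
We may assume that $\inf_FI>0$. Let $0<\ell<\inf_FI$. If $\gamma\in\Gamma_\ell$,
then $J(\gamma)$ is at a positive distance from $F$. By Lemma \ref{lem-key},
$\gamma$ has an open neighbourhood $U$ such that
$\PP(\sqrt\eps W\in U,\ M^\eps\in F)\le e^{-\ell/\eps}$ for small $\eps$. Finitely
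many of these neighbourhoods, $U_1,\dots,U_m$, cover $\Gamma_\ell$. For small $\eps$,
\[
\PP(M^\eps\in F)\le me^{-\ell/\eps}
+\PP\bigl(\sqrt\eps W\notin U_1\cup\dots\cup U_m\bigr).
\]
The complement of the union is closed, and $S>\ell$ on it. By Theorem
\ref{thm-schilder} the left hand side of \eqref{upper} is at most $-\ell$. It remains
to let $\ell\uparrow\inf_FI$.

\smallskip
\emph{Step 3. The level sets.}
We show that $J$ is continuous on $\Gamma_\ell$. Let $\gamma\in\Gamma_\ell$,
$\delta>0$ and $U=U(\gamma,\delta,\ell+1)$. Suppose that
$\|J(\tilde\gamma)-J(\gamma)\|_{\XT}>2\delta$ for some
$\tilde\gamma\in U\cap\Gamma_\ell$. By the triangle inequality and \eqref{key},
\[
\PP\bigl(\sqrt\eps W\in U,\ \|M^\eps-J(\tilde\gamma)\|_{\XT}\le\delta\bigr)
\le e^{-(\ell+1)/\eps}
\]
for small $\eps$. Since $S(\tilde\gamma)\le\ell$, this contradicts \eqref{joint} for
the path $\tilde\gamma$ and its neighbourhood $U$. Hence $J$ is continuous on
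$\Gamma_\ell$, and $J(\Gamma_\ell)$ is compact for every $\ell$. So is the set
$\{I\le\ell\}=\bigcap_{\ell'>\ell}J(\Gamma_{\ell'})$.
\end{proof}

Step 3 also yields the deterministic result \cite[Lemma 6.3]{BGJ}.

\begin{corollary}
If $h_n\to h$ weakly in $L^2(0,T;\R^3)$, then $y_{h_n}\to y_h$ strongly in $\XT$.
\end{corollary}

\begin{proof}
The paths $\int_0^\cdot h_n\,ds$ lie in one compact set $\Gamma_\ell$ and converge
pointwise to $\int_0^\cdot h\,ds$. Hence they converge in $\Gamma_\ell$, where $J$
is continuous.
\end{proof}

\subsection{Proof of the auxiliary result}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Write $h=\dot\gamma$, $y=y_h$, $M=M^\eps$ and $Z=\sqrt\eps W-\gamma$. Let
$\eta\in(0,1)$ be a number to be chosen at the end, and let $\eps\le\eta$. The
constants in this proof may depend on $h$ and $y$. They do not depend on $\eps$ or
$\eta$, nor on the function $\phi$ and the number $\rho$ introduced below.

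\smallskip
\emph{Step 1. The corrected difference.}
The function $\sigma(y):[0,T]\to\Lin(\R^3,\HH^1)$ is continuous and $D(A)$ is dense
in $\HH^1$. Hence we can choose first $\phi\in C^1([0,T];\Lin(\R^3,D(A)))$, and then
$\rho>0$, such that
\begin{equation}\label{phi}
\|\phi(t)-\sigma(y(t))\|_1\le\eta,\qquad
\rho\bigl(\|\phi(t)\|_2+\|\dot\phi(t)\|_2\bigr)\le\eta,\qquad t\in[0,T].
\end{equation}
Let $U$ be the open ball in $\mathscr C$ with centre $\gamma$ and radius $\rho$, and
put
\[
w=M-y-\phi Z .
\]
This process has paths in $\XT$, and $w(0)=0$. We have
$d(\phi Z)=(\dot\phi Z-\phi h)\,dt+\sqrt\eps\,\phi\,dW$. Subtracting this equality
and \eqref{skeleton} from the equation for $M$, and using the linearity of $L(M)$, we
obtain
\begin{equation}\label{eqn-w}
dw=\bigl[L(M)w+r\bigr]dt+\sqrt\eps\,\bigl(\sigma(M)-\phi\bigr)\,dW,
\end{equation}
where
\begin{equation}\label{eqn-r}
r=\bigl(L(M)-L(y)\bigr)y+L(M)\phi Z-\dot\phi Z+\bigl(\phi-\sigma(y)\bigr)h+\eps c(M).
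\end{equation}

\smallskip
\emph{Step 2. The energy estimate.}
Let
\[
Q(t)=\eta^2+\|w(t)\|_1^2+\alpha\int_0^t\|w\|_2^2\,ds,\qquad
\tau=\inf\{t:\ |Z(t)|\ge\rho\ \text{ or }\ Q(t)\ge1\}\wedge T .
\]
By \eqref{phi}, on $[0,\tau]$ we have
\begin{equation}\label{small}
\|\phi Z\|_2+\|\dot\phi Z\|_2\le\eta\le\sqrt Q,\qquad \|M-y\|_1\le2\sqrt Q\le2 .
\end{equation}
So $M$ and $y$ stay in the ball of $\HH^1$ of radius $2+\sup_t\|y(t)\|_1$, and we
use Lemma \ref{lem-L} on this ball. The $\LL^2$ norms of the five terms in
\eqref{eqn-r} are at most $C\|y\|_2\sqrt Q$, $C\eta$, $\eta$, $\eta|h|$ and $C\eps$
respectively. Moreover, $\|\sigma(M)-\phi\|_1\le C\|M-y\|_1+\eta$. Thus on $[0,\tau]$
\[
\|r\|_0\le C\bigl(1+\|y\|_2+|h|\bigr)\sqrt Q,\qquad \|\sigma(M)-\phi\|_1\le C\sqrt Q .
\]
By \eqref{ito}, \eqref{eqn-w} and \eqref{coercive}, it follows that
$dQ=a\,dt+\sqrt\eps\,b\cdot dW$, where on $[0,\tau]$
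\begin{align*}
a&=2\langle L(M)w+r,w\rangle+\alpha\|w\|_2^2+\eps\|\sigma(M)-\phi\|_1^2
   \le C\bigl(1+\|y\|_2^2+|h|^2\bigr)Q,\\
|b|&\le2\|w\|_1\|\sigma(M)-\phi\|_1\le CQ .
\end{align*}
The function $1+\|y\|_2^2+|h|^2$ is deterministic and integrable, and $Q(0)=\eta^2$.
Lemma \ref{lem-gronwall} with $p=1/\eps$ gives a constant $C_*$, independent of
$\eps$ and $\eta$, such that
\begin{equation}\label{exp-bound}
\PP\Bigl(\sup_{t\le\tau}Q(t)\ge\lambda\Bigr)
\le\Bigl(\frac{C_*\eta^2}{\lambda}\Bigr)^{1/\eps},\qquad\lambda>0 .
\end{equation}

\smallskip
\emph{Step 3. The choice of $\eta$.}
Choose $\lambda\in(0,1]$, and then $\eta\in(0,1)$, so that
\[
\bigl(2+\alpha^{-1/2}+T^{1/2}\bigr)\sqrt\lambda\le\delta,\qquad
C_*\eta^2\le\lambda e^{-R}.
\]
Suppose that $\sqrt\eps W\in U$ and $\sup_{t\le\tau}Q(t)<\lambda$. Then $\tau=T$, and
by \eqref{small} and the definition of $Q$,
\[
\|M-y\|_{\XT}\le\|w\|_{\XT}+\|\phi Z\|_{\XT}
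\le\bigl(1+\alpha^{-1/2}\bigr)\sqrt\lambda+\bigl(1+T^{1/2}\bigr)\sqrt\lambda\le\delta .
\]
The event in \eqref{key} is therefore contained in the event in \eqref{exp-bound}.
The probability of the latter is at most $e^{-R/\eps}$ for every $\eps\le\eta$.
\end{proof}

\appendix

\section{Liu-R\"ockner result}

The following statement, used only in Step 1 of the proof of Theorem
\ref{thm-exist}, is a special case of \cite[Theorem 5.1.3]{LR}. In the notation of
that book it corresponds to $\alpha=p=2$, $\beta=0$ and $\rho(v)=K\|v\|_V^2$. The
first version of the result appeared in \cite{LR0}.

\begin{theorem}\label{thm-LR}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces with the
duality $\langle\cdot,\cdot\rangle$. Let $a:[0,T]\times V\to V^*$ and
$b:V\to\Lin(\R^3,H)$ be Borel maps. Suppose that there are constants $K,\theta>0$ and
a nonnegative function $\kappa\in L^1(0,T)$ such that, for all $t\in[0,T]$ and
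$u,v\in V$,
\begin{itemize}
\item[(H1)] $a(t,\cdot):V\to V^*$ is continuous;
\item[(H2)] $2\langle a(t,u)-a(t,v),u-v\rangle+\|b(u)-b(v)\|_{\mathrm{HS}}^2
\le\bigl(\kappa(t)+K\|v\|_V^2\bigr)\|u-v\|_H^2$;
\item[(H3)] $2\langle a(t,v),v\rangle+\|b(v)\|_{\mathrm{HS}}^2
\le\kappa(t)+K\|v\|_H^2-\theta\|v\|_V^2$;
\item[(H4)] $\|a(t,v)\|_{V^*}^2\le\kappa(t)+K\|v\|_V^2$ and
$\|b(v)\|_{\mathrm{HS}}^2\le\kappa(t)+K\|v\|_H^2$.
\end{itemize}
Then for every $u_0\in H$ there is an adapted process $u$ with paths in
$C([0,T];H)\cap L^2(0,T;V)$ such that, almost surely,
\[
u(t)=u_0+\int_0^ta(s,u(s))\,ds+\int_0^tb(u(s))\,dW(s)\quad\text{in }V^*,
\qquad t\in[0,T].
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar,
\emph{The critical variational setting for stochastic evolution equations},
Probab. Theory Related Fields \textbf{188} (2024), 957--1015.

\bibitem{Az} R. Azencott,
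\emph{Grandes d\'eviations et applications},
\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour VIII-1978,
Lecture Notes in Math. 774, Springer, 1980, 1--176.

\bibitem{BGJ} Z. Brze\'zniak, B. Goldys and T. Jegaraj,
\emph{Large deviations and transitions between equilibria for stochastic
Landau-Lifshitz-Gilbert equation},
Arch. Ration. Mech. Anal. \textbf{226} (2017), 497--558; arXiv:1202.0370.

\bibitem{BGL} Z. Brze\'zniak, F. Gu and L. Li,
\emph{Uniform large deviations, barrier identity and the N\'eel-Arrhenius law for
the one-dimensional stochastic Landau-Lifshitz-Gilbert equation},
arXiv:2610.34823 (also listed as \emph{Exit times and profiles for the
one-dimensional stochastic Landau-Lifshitz-Gilbert equation}).

\bibitem{BD} A. Budhiraja and P. Dupuis,
\emph{A variational representation for positive functionals of infinite dimensional
Brownian motion}, Probab. Math. Statist. \textbf{20} (2000), 39--61.

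\bibitem{CM} F. Chenal and A. Millet,
\emph{Uniform large deviations for parabolic SPDEs and applications},
Stochastic Process. Appl. \textbf{72} (1997), 161--186.

\bibitem{DZ} A. Dembo and O. Zeitouni,
\emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Fa} P. Fatheddin,
\emph{The law of the iterated logarithm for two-dimensional stochastic
Navier-Stokes equations}, arXiv:2003.09082.

\bibitem{Ga} E. Gautier,
\emph{Exit from a basin of attraction for stochastic weakly damped nonlinear
Schr\"odinger equations}, Ann. Probab. \textbf{36} (2008), 896--930.

\bibitem{GH} E. Gussetti and A. Hocquet,
\emph{A pathwise stochastic Landau-Lifshitz-Gilbert equation with application to
large deviations}, J. Funct. Anal. \textbf{285} (2023), 110094.

\bibitem{KRV} R. V. Kohn, M. G. Reznikoff and E. Vanden-Eijnden,
\emph{Magnetic elements at finite temperature and large deviation theory},
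J. Nonlinear Sci. \textbf{15} (2005), 223--253.

\bibitem{LR0} W. Liu and M. R\"ockner,
\emph{SPDE in Hilbert space with locally monotone coefficients},
J. Funct. Anal. \textbf{259} (2010), 2902--2922.

\bibitem{LR} W. Liu and M. R\"ockner,
\emph{Stochastic Partial Differential Equations: An Introduction},
Universitext, Springer, 2015.

\bibitem{Pa} E. Pardoux,
\emph{Stochastic partial differential equations and filtering of diffusion
processes}, Stochastics \textbf{3} (1979), 127--167.

\bibitem{Pr} P. Priouret,
\emph{Remarques sur les petites perturbations de syst\`emes dynamiques},
S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. 920, Springer, 1982,
184--200.

\bibitem{Sch} B. Schmalfuss,
\emph{Qualitative properties for the stochastic Navier-Stokes equation},
Nonlinear Anal. \textbf{28} (1997), 1545--1563.

\bibitem{Th} E. Theewis,
\emph{Large deviations for stochastic evolution equations beyond the coercive case},
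arXiv:2512.19501.

\bibitem{TV} E. Theewis and M. Veraar,
\emph{Large deviations for stochastic evolution equations in the critical
variational setting}, arXiv:2402.16622.

\end{thebibliography}

\end{document}
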